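# The unit lattices of tame $p$-extensions of $\mathbb Q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime and let $G$ be a finite $p$-group. We determine exactly which $\mathbb Z_p[G]$-lattices occur as the $p$-adic unit lattice of a tamely ramified $G$-extension of $\mathbb Q$. We show that each of them occurs for infinitely many fields satisfying Leopoldt's conjecture at $p$. In particular, every such $G$ is the Galois group of infinitely many totally real fields that have a local Minkowski unit and satisfy Leopoldt's conjecture at $p$.

## 1. Introduction

The Galois action on the units of a number field is well understood rationally, but not integrally. Let $p$ be an odd prime and let $K/\mathbb Q$ be a totally real extension with Galois group $G$. By a theorem of Minkowski, the lattice
$$U_K:=\mathcal O_K^*\otimes\mathbb Z_p$$
has the same character as the augmentation ideal $I_G$ of $\mathbb Z_p[G]$. It is a classical problem to decide which lattices with this character occur. The most studied case is $\mathbb Z_p[G]/(\sum_g g)$. If $U_K$ is isomorphic to this lattice, $K$ is said to have a *local Minkowski unit* at $p$.

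Duval [Du] studied the group $(\mathbb Z/p)^2$, and Burns [Bu] gave a criterion for an abelian field to have a local Minkowski unit. For non-abelian groups the known results mostly assume a cyclic Sylow $p$-subgroup; see Lee and Lim [LL] and the references there. Bouazzaoui and Lim [BL] proved that non-abelian $p$-rational $p$-extensions of $\mathbb Q$ never have a local Minkowski unit. If the base field may vary and free summands are ignored, Kataoka and Ozaki [KO] recently showed that there is no restriction beyond the character.

**Theorem 1.1** (Kataoka–Ozaki). *Let $G$ be a finite $p$-group and let $M$ be a $\mathbb Z_p[G]$-lattice such that $(M\otimes\mathbb Q_p)\oplus\mathbb Q_p$ is free over $\mathbb Q_p[G]$. Then there is an unramified $G$-extension $K/k$ of number fields with $U_K\cong M\oplus\mathbb Z_p[G]^s$ for some $s\ge0$.*

The field $k$ depends on $M$, and it cannot be $\mathbb Q$ if $G\neq1$. Our main theorem solves the problem for tame extensions of $\mathbb Q$ itself. Note that a $p$-extension of $\mathbb Q$ is totally real, and that it is tame if and only if it is unramified at $p$.

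**Theorem 1.2.** *Let $p$ be an odd prime, let $G$ be a non-trivial finite $p$-group and let $M$ be a $\mathbb Z_p[G]$-lattice with $M\otimes\mathbb Q_p\cong I_G\otimes\mathbb Q_p$. Then the following are equivalent.*

*(a) There is a tame $G$-extension $K/\mathbb Q$ with $U_K\cong M$.*

*(b) The restriction map $H^1(G,M)\to\prod_{g\in G}H^1(\langle g\rangle,M)$ is injective.*

*(c) There are infinitely many tame $G$-extensions $K/\mathbb Q$ with $U_K\cong M$ that satisfy Leopoldt's conjecture at $p$.*

A direct attack by the method of Scholz and Reichardt [Se, Chapter 2] meets the following obstacle. The lattice $U_K$ is governed by the behavior of the ramified primes in abelian extensions of $K$ of large exponent. To change this behavior one has to change $K$, say by making a new prime $q$ ramify. The Chebotarev density theorem controls the effect of $q$ only to first order. The higher order terms involve the splitting of $q$ in fields that depend on $q$.

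We never compute these terms. We add many primes at once, and use Ramsey's theorem to arrange that the unknown terms cancel while a multilinear term survives. Controlling the multilinear term of a cube of twists, and handling the lower terms by pigeonholing, is a technique of Smith [Sm]. Koymans and Pagano [KP] used Smith's combinatorics to avoid simultaneous Chebotarev conditions in the construction of multiquadratic fields, and Demeio [De] used it for the Grunwald problem. The cocycles $\mathbf F_j$ in Subsection 3.2 are twisted analogues of the expansion maps in [Sm, KP].

The first consequence of Theorem 1.2 concerns Minkowski units.

**Corollary 1.3.** *Let $G$ be a non-trivial finite $p$-group with $p$ odd. Then there are infinitely many $G$-extensions $K/\mathbb Q$ such that*
$$(\mathcal O_K^*/\{\pm1\})\otimes\mathbb Z_\ell\cong\mathbb Z_\ell[G]/(\textstyle\sum_g g)\quad\text{for every prime }\ell.$$

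We next turn to Leopoldt's conjecture, which Brumer [Br] proved for abelian fields. The $p$-rational fields of [MN] give non-abelian examples, but a $p$-rational $p$-extension of $\mathbb Q$ has a Galois group with at most two generators. Ferri and Johnston [FJ] obtained infinite families of totally real fields with group $S_3$ or $D_8$ from explicit units. To our knowledge, for a general $p$-group it was not known that the conjecture holds for even one $G$-extension of $\mathbb Q$.

**Corollary 1.4.** *Let $G$ be a non-trivial finite $p$-group with $p$ odd. Then infinitely many totally real $G$-extensions of $\mathbb Q$ satisfy Leopoldt's conjecture at $p$. They can be chosen to satisfy the conclusion of Corollary 1.3 as well.*

Condition (b) is a genuine restriction. For instance $H^1(G,I_G)\cong\mathbb Z/|G|$, so $I_G$ satisfies (b) only for cyclic $G$. We make no claim about wildly ramified extensions or about $p=2$. The assumption that $p$ is odd is essential in Lemma 3.3.

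## 2. Systems of expansions

This section is purely combinatorial. Let $A$ be a finite local ring, not necessarily commutative, with maximal ideal $\mathfrak m$. Fix $k$ and $D$ with $p^kA=0$ and $\mathfrak m^D=0$. Let $\pi\in\mathfrak m$ be central and let $B$ be a finite $A$-module.

Let $\Omega$ be a finite alphabet containing a letter $0$. Every letter $s\ne0$ comes with integers $d(s),a(s)\ge0$ and an element $b(s)\in\mathfrak m^{a(s)}B$. We assume that for all $1\le d<D$ and $0\le a<D$, the elements $b(s)$ with $d(s)=d$ and $a(s)=a$ generate $\mathfrak m^aB$ as a group.

Order $\{1,\dots,h\}\times\Omega$ lexicographically. The *type* of a subset is the word formed by the letters of its elements, read in increasing order.

**Definition 2.1.** A *system of expansions* of length $h$ is a family of elements $E_J\in B$, indexed by the non-empty subsets $J$ of $\{1,\dots,h\}\times\Omega$, with the following properties for every letter $s\neq0$.

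- If $d(s)=0$ and $J$ has type $s$, then $E_J\equiv b(s)\bmod\pi B$.
- If $d(s)\ge1$ and $J$ has type $0^{d(s)-i}s0^i$, then modulo $\pi B+\mathfrak m^{a(s)+1}B$ we have $E_J\equiv b(s)$ for $i=0$ and $E_J\equiv0$ for $i>0$.

Nothing is assumed about the other $E_J$. Nevertheless, we can solve an exact equation.

**Proposition 2.2.** *There is an integer $h$ such that for every system of expansions of length $h$ there is a subset $P$ of $\{1,\dots,h\}\times\Omega$ with*
$$\sum_{\emptyset\ne J\subseteq P}\pi^{|J|}E_J=\pi\sum_{s\ne0,\ d(s)=0}b(s).$$

*Proof.* Consider the ring of non-commutative polynomials over $\mathbb Z/p^k$ in variables $X_s$, $s\in\Omega$, modulo the monomials of degree at least $D$. The units $1+X_s$ generate a finite monoid $\mathcal G$, which is therefore a group. Each element of $\mathcal G$ is a product of at most $|\mathcal G|$ of these generators.

For $j<D$, color a set $\{n_1<\dots<n_j\}\subseteq\{1,\dots,h\}$ by the function
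$$(s_1,\dots,s_j)\mapsto E_{\{(n_1,s_1),\dots,(n_j,s_j)\}}.$$
The number of colors is bounded independently of $h$. For large $h$, Ramsey's theorem gives a set $H$ of size $|\mathcal G|+D$ that is monochromatic for each $j<D$. From now on we only consider subsets of $H\times\Omega$ whose elements have distinct first coordinates. For such a set $J$ with $|J|<D$, the element $E_J$ depends only on the type $\mathbf s$ of $J$, and we write it as $E_{\mathbf s}$.

Let $\mathcal E$ be the linear map that sends $1$ to $0$ and $X_{s_1}\cdots X_{s_j}$ to $\pi^jE_{s_1\dots s_j}$. If $P$ has type $s_1\dots s_t$, then
$$\sum_{\emptyset\ne J\subseteq P}\pi^{|J|}E_J=\mathcal E\big((1+X_{s_1})\cdots(1+X_{s_t})\big).$$
So it suffices to show that the desired value lies in $\mathcal E(\mathcal G)$. The product of the $1+X_s$ with $d(s)=0$ gives this value modulo $\pi^2B$.

Put $B_{d,a}:=\pi^{d+1}\mathfrak m^aB+\pi^{d+2}B$. Let $s$ be a letter with $d(s)=d\geq1$ and $a(s)=a$. Taking the commutator of $1+X_s$ with $1+X_0$ repeatedly, $d$ times, gives an element
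$$c_s=1+\sum_{i=0}^d(-1)^i\binom di X_0^{d-i}X_sX_0^i+(\text{degree}\ge d+2)$$
of $\mathcal G$. Definition 2.1 shows that for every $g\in\mathcal G$
$$\mathcal E(gc_s)\equiv\mathcal E(g)+\pi^{d+1}b(s)\bmod B_{d,a+1}.$$
These increments generate $B_{d,a}/B_{d,a+1}$. Hence a solution modulo $B_{d,a}$ can be improved to a solution modulo $B_{d,a+1}$. Since $B_{1,0}=\pi^2B$, $B_{d,D}=B_{d+1,0}$ and $\pi^DB=0$, the proposition follows. ∎

## 3. Proof of Theorem 1.2

In Subsection 3.1 we collect the tools from Galois theory. In Subsection 3.2 we combine them with Proposition 2.2 to correct a cocycle by a central twist. Subsection 3.3 builds an algebraic model of the desired field and realizes it along a central series of $G$. We finish the proof in Subsection 3.4.

### 3.1. Preparations

Fix a large integer $m$ and call a prime *admissible* if it is $1$ modulo $p^m$. For a finite set $\Sigma$ of admissible primes, let $\Gamma_\Sigma$ be the Galois group of the maximal pro-$p$ extension of $\mathbb Q$ unramified outside $\Sigma\cup\{p\}$. Let $F_\Sigma$ be the free pro-$p$ group on symbols $\sigma_v$, $v\in\Sigma\cup\{p\}$.

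A *marking* of $\Sigma$ consists of the following choices.

- For $v\in\Sigma\cup\{p\}$, a decomposition map $G_{\mathbb Q_v}\to\Gamma_\Sigma$ and an inertia element $\sigma_v$. For $v\ne p$ it generates the inertia group, and $\sigma_p$ generates the Galois group of the cyclotomic $\mathbb Z_p$-extension. This defines a map $F_\Sigma\to\Gamma_\Sigma$.
- For $v\in\Sigma$, a Frobenius element $\tau_v$ in the decomposition group and a lift $y_v\in F_\Sigma$ of $\tau_v$.

**Theorem 3.1** (Koch [Ko, Section 11.4]). *The map $F_\Sigma\to\Gamma_\Sigma$ is surjective. Its kernel is normally generated by the elements $y_v\sigma_vy_v^{-1}\sigma_v^{-v}$ with $v\in\Sigma$.*

A marking of $\Sigma'\supseteq\Sigma$ restricts to a marking of $\Sigma$ by deleting the other generators. It *extends* a given marking of $\Sigma$ if it restricts to that marking, except possibly for the lifts $y_v$. We inflate homomorphisms and cocycles without comment. For $q\in\Sigma$ let $\chi_q:\Gamma_\Sigma\to\mathbb Z/p^m$ be the character with $\chi_q(\sigma_q)=1$ and $\chi_q(\sigma_v)=0$ for $v\neq q$.

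A cocycle $f$ on $F_\Sigma$ can be prescribed freely on the generators, and
$$f(\gamma)=\sum_v\frac{\partial\gamma}{\partial\sigma_v}f(\sigma_v),$$
where the Fox derivatives are evaluated in the ring through which $F_\Sigma$ acts. The augmentation of $\partial y_v/\partial\sigma_q$ is the exponent sum of $\sigma_q$ in $y_v$, which is $\chi_q(\tau_v)$ modulo $p^m$.

Write $\nu_g$ for the sum of the elements of $\langle g\rangle$. If $y_v$ acts trivially and $\sigma_v$ acts as an element $g$ of order dividing $v-1$, then
$$f(y_v\sigma_vy_v^{-1}\sigma_v^{-v})=(1-g)f(y_v)-\frac{v-1}{\operatorname{ord}g}\,\nu_gf(\sigma_v).\tag{3.1}$$

We also use the Crowell sequence [NSW, Section V.6]. Let $\Gamma$ be a quotient of $F_\Sigma$ and let $\rho:\Gamma\to G$ be a surjection onto a finite group. Let $X$ be the free $\mathbb Z_p[G]$-module on symbols $e_v$, modulo the vectors of Fox derivatives of a set of defining relators of $\Gamma$. Then there is an exact sequence
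$$0\to(\ker\rho)^{\rm ab}\to X\xrightarrow{\ \delta\ }I_G\to0,\tag{3.2}$$
where the first map is $\gamma\mapsto\sum_v(\partial\gamma/\partial\sigma_v)e_v$ and $\delta(e_v)=\rho(\sigma_v)-1$.

**Lemma 3.2.** *Let $R$ be a finite local ring with residue field $\mathbb F_p$, and let $F_\Sigma$ act on a finite $R$-module through $R^*$. Take words $w_1,\dots,w_t$ and generators $x_1,\dots,x_t$ such that the matrix of exponent sums is invertible modulo $p$. Then there is a unique cocycle with prescribed values on $w_1,\dots,w_t$ and on the generators other than $x_1,\dots,x_t$.*

*Proof.* The matrix $(\partial w_i/\partial x_j)$ is invertible modulo the maximal ideal, hence invertible. ∎

The next lemma is of a standard type. We give the proof because we need to prescribe cocycles, and not merely their classes.

**Lemma 3.3.** *Let $\Sigma$ be marked, let $\Delta$ be a finite quotient of $\Gamma_\Sigma$, and let $w$ be either $1$ or $\sigma_r$ with $r\in\Sigma$. Let $W$ be a $(\mathbb Z/p^m)[\Delta]$-module generated by an element $\omega$ that is fixed by $w$. For $v\in\Sigma\cup\{p\}$ let $c_v:G_{\mathbb Q_v}\to W$ be a cocycle.*

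*Then there are arbitrarily large admissible primes $q$ for which the marking extends to $\Sigma\cup\{q\}$ with the following properties. The elements $\tau_q$ and $w$ have the same image in $\Delta$, and there is a cocycle $c:\Gamma_{\Sigma\cup\{q\}}\to W$ with $c(\sigma_q)=\omega$ that pulls back to $c_v$ for every $v\in\Sigma\cup\{p\}$.*

*Proof.* Fix an isomorphism of groups $\mu_{p^m}\cong\mathbb Z/p^m$ and put $W'=\operatorname{Hom}(W,\mu_{p^m})$. Let $\mathcal H\subseteq H^1(\mathbb Q,W')$ be the finite group of classes unramified outside $\Sigma\cup\{p\}$. Let $E$ be the compositum of $\mathbb Q(\mu_{p^m})$ and the field cut out by $\Delta$.

We claim that the homomorphism
$$G_E\to\operatorname{Hom}(\mathcal H,\mu_{p^m}),\qquad g\mapsto\big(h\mapsto h(g)(\omega)\big)$$
is surjective. Suppose that $h(g)(\omega)=0$ for all $g\in G_E$. The restriction of $h$ to $G_E$ is equivariant and $\omega$ generates $W$, so this restriction vanishes. Hence $h$ comes from $H^1(\operatorname{Gal}(E/\mathbb Q),W')$. Since $p$ is odd, the direct factor $\operatorname{Gal}(\mathbb Q(\mu_p)/\mathbb Q)$ of $\operatorname{Gal}(E/\mathbb Q)$ has no invariants on $W'$. Its order is prime to $p$, so this cohomology group is zero. This proves the claim.

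The element $w$ lifts to an element of $G_{\mathbb Q}$ that fixes $\mu_{p^m}$. By the claim we can multiply this lift by an element of $G_E$ to obtain $\phi$ with
$$h(\phi)(\omega)=-\sum_{v\in\Sigma\cup\{p\}}\langle c_v,h\rangle_v\quad\text{for all }h\in\mathcal H,$$
where $\langle\ ,\ \rangle_v$ is the local Tate pairing. The left side depends only on the class of $h$, because $\phi$ fixes $\omega$ and $\mu_{p^m}$. Choose $q$ with Frobenius $\phi$ in a finite Galois extension that contains $E$ and through which cocycles representing $\mathcal H$ factor.

Let $c_q$ be the local cocycle with $\sigma_q\mapsto\omega$ and $\tau_q\mapsto0$. By the formula for the tame symbol, we can choose the generator $\sigma_q$ such that $\langle c_q,h\rangle_q=h(\phi)(\omega)$ for all $h\in\mathcal H$. The local pairings then sum to zero. The unramified classes at $q$ for $W$ and $W'$ are exact annihilators of each other. So the Poitou–Tate sequence [NSW, 8.6.10] gives a global cocycle $c$, unramified outside $\Sigma\cup\{p,q\}$, with the class of $c_v$ at each $v\in\Sigma\cup\{p\}$ and with $c(\sigma_q)=\omega$. It factors through $\Gamma_{\Sigma\cup\{q\}}$, since $W\rtimes\Delta$ is a $p$-group.

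Finally, the normal closure of $\sigma_q$ acts trivially on $W$, and $c$ maps it onto $W$. Conjugating the decomposition map at $v$ by an element $g$ of this normal closure changes the pullback of $c$ by the coboundary of $-c(g)$, and changes nothing in $\Gamma_\Sigma$. We can therefore make the pullback equal to $c_v$. ∎

### 3.2. Twisting a cocycle

Let $G'$ be a finite $p$-group and let $z\in G'$ be central of order $p$. Let $k\ge2$ satisfy $p^k|G'|\le p^m$. Put
$$A:=(\mathbb Z/p^k)[G'],\qquad\pi:=z-1.$$
The annihilator of $\pi$ in $A$ is $\nu_zA$.

Let $S$ and $L$ be disjoint sets of admissible primes, with $S\cup L$ marked, such that $(\chi_\ell(\tau_r))_{r\in S,\ell\in L}$ is invertible modulo $p$. Let $\rho:\Gamma_{S\cup L}\to G'$ be a surjection that kills every $\tau_v$, and kills $\sigma_\ell$ for $\ell\in L$. Assume that $\rho(w)=z$ for some $w=\sigma_{r_0}$ with $r_0\in S$.

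**Theorem 3.4.** *Let $B$ be a finite $A$-module and let $f_0:\Gamma_{S\cup L}\to B$ be a cocycle. For $\ell\in L$ take $\gamma_\ell\in F_{S\cup L}$ with $\rho(\gamma_\ell)=1$. Then there are a finite set $T$ of further admissible primes and an extension of the marking to $S\cup L\cup T$ with the following properties, where $\rho_T:=\rho\prod_{q\in T}z^{\chi_q}$.*

*(i) For $q\in T$ we have $\rho(\tau_q)=z$, and $\chi_q(\tau_v)\equiv0\bmod p$ for all $v\in S\cup L\cup T$.*

*(ii) We have $\rho_T(\partial y_r/\partial\sigma_q)\in\pi A$ for $r\in S$ and $q\in T$.*

*(iii) There is a cocycle $f:F_{S\cup L\cup T}\to B$ for the action through $\rho_T$ such that*
$$f(\sigma_v)=f_0(\sigma_v),\qquad f(y_r)=f_0(\tau_r),\qquad f(y_q)=f(\sigma_q)\tag{3.3}$$
*for $v\in S\cup\{p\}$, $r\in S$ and $q\in T$, and such that for $\ell\in L$*
$$f(\sigma_\ell)\equiv f_0(\sigma_\ell)+\pi f_0(\gamma_\ell)\bmod p^{k-1}B.\tag{3.4}$$

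*Proof.* Given (i), the equations (3.3) have a unique solution. This follows from Lemma 3.2, applied to the words $y_r$, $y_q\sigma_q^{-1}$ and the generators $\sigma_\ell$, $\sigma_q$.

*Step 1: reduction.* We claim that it suffices to treat the special case where $f_0(w)=0$ and the values of $f_0$ generate $B$, provided that we obtain equality in (3.4).

By Lemma 3.2 and (3.1) there is a cocycle $\Gamma_{S\cup L}\to A$ with value $1$ at $w$ and value $0$ at $\tau_r$ for all $r\in S$. After adjoining it to $f_0$ as a second component, we may assume that some $A$-linear map $\lambda:B\to A$ sends $f_0(w)$ to $1$. Put
$$\widetilde B:=(B\oplus Au)/A(f_0(w)-\pi u),\qquad\widetilde f_0(\gamma):=f_0(\gamma)-(\rho(\gamma)-1)u.$$
The kernel of $B\to\widetilde B$ is $\nu_zAf_0(w)$, and $\widetilde f_0(w)=0$. Apply the special case to $\widetilde f_0$ and the module generated by its values. This gives $T$ and $\widetilde f$.

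Let $f$ be the $B$-valued solution of (3.3). By uniqueness its image in $\widetilde B$ is $\widetilde f+(\rho_T-1)u$. Hence
$$f(\sigma_\ell)-f_0(\sigma_\ell)-\pi f_0(\gamma_\ell)=\nu_z\alpha f_0(w)$$
for some $\alpha\in A$. By (ii), the equations $f(y_r)=f_0(\tau_r)$ do not involve the $f(\sigma_q)$ modulo $\pi$. They therefore force $f(\sigma_\ell)\equiv f_0(\sigma_\ell)\bmod\pi B$. Applying $\lambda$ gives $\nu_z\alpha\in\pi A$. Since $\nu_z\equiv p\bmod\pi$, we get $\alpha\in p^{k-1}A+\pi A$, and (3.4) follows. From now on we are in the special case.

*Step 2: the alphabet.* We apply Section 2 to the module $B^L$. The non-zero letters are tuples $s=(\ell,d,a,\beta,\gamma)$ of two kinds:

- the tuples $(\ell,0,0,1,\gamma_\ell)$ with $\ell\in L$;
- all tuples with $\ell\in L$, $1\le d<D$, $0\le a<D$ and $\beta\in\mathfrak m^a$, where $\gamma$ runs over a finite subset of $F_{S\cup L}$ on which $f_0$ takes all its values.

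Put $d(s)=d$ and $a(s)=a$, and let $b(s)$ be $\beta f_0(\gamma)$ placed in coordinate $\ell$. Take $h$ from Proposition 2.2. Number the elements of $\{1,\dots,h\}\times\Omega$ in increasing order as $1,\dots,n$, so that each position $j$ has a letter. If this letter is non-zero, write it as $(\ell_j,d_j,a_j,\beta_j,\gamma_j)$.

*Step 3: the primes.* Put
$$\bar R_j:=(A/\pi)[\epsilon_1,\dots,\epsilon_j]/(\epsilon_1^2,\dots,\epsilon_j^2),\qquad\bar V_j:=(\bar R_j\otimes_AB)\oplus\bigoplus_{i\le j}\bar R_j\mathbf u_i,$$
where the $\epsilon_i$ are central and the $\mathbf u_i$ are free generators. For a position $j$ with non-zero letter, let $\theta_j$ be the elementary symmetric polynomial of degree $d_j$ in those $\epsilon_i$ for which $i<j$ and $i$ has letter $0$.

We choose primes $q_1,\dots,q_n$ inductively, extending the marking each time. Write $\chi_i$ for $\chi_{q_i}$ modulo $p^k$, and let the Galois group act on $\bar V_j$ through $\rho\prod_{i\le j}(1+\chi_i\epsilon_i)$. At stage $j$ we require that $\rho(\tau_{q_i})=z$ and that $\chi_i$ kills every $\tau_v$, for all $i\le j$. We also require a Galois cocycle $\mathbf F_j$ with values in $\bar V_j$ such that:

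1. $\mathbf F_j$ agrees with $f_0\bmod\pi$ on $\sigma_p$, and on $\sigma_r$ and $\tau_r$ for $r\in S$;
2. $\mathbf F_j(\sigma_{q_i})=\epsilon_i\mathbf u_i$ and $\mathbf F_j(\tau_{q_i})\in\epsilon_i\bar V_j$ for $i\le j$;
3. for $\ell\in L$ we have
$$\mathbf F_j(\sigma_\ell)=f_0(\sigma_\ell)+\sum_{i\le j,\ \ell_i=\ell}\epsilon_i\theta_i\beta_i\big(\mathbf F_{i-1}(\gamma_i)+(1-\rho(\gamma_i))\mathbf u_i\big).\tag{3.5}$$

Start with $\mathbf F_0=f_0\bmod\pi$. Given $\mathbf F:=\mathbf F_{j-1}$, put $V':=\bar V_{j-1}\oplus\bar R_{j-1}\mathbf u_j$, so that $\bar V_j=V'\oplus\epsilon_jV'$. Since $\mathbf F$ is a cocycle, the formula
$$\gamma(x,v):=(x,\gamma v-x\mathbf F(\gamma))$$
defines a Galois action on $\mathbb Z/p^k\oplus V'$. Let $W$ be the submodule generated by $\omega:=(1,\mathbf u_j)$. The element $w$ fixes $\omega$, because $\mathbf F(w)=0$ and $\rho(w)=z$.

The image of the Galois group spans $\bar R_{j-1}$, so $W\cap V'$ is an $\bar R_{j-1}$-module. If the letter of $j$ is non-zero, $W\cap V'$ therefore contains
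$$x_j:=\theta_j\beta_j(1-\gamma_j)\omega=\theta_j\beta_j\big(\mathbf F(\gamma_j)+(1-\rho(\gamma_j))\mathbf u_j\big).$$
The decomposition group at $\ell_j$ acts trivially on $V'$. Hence $\sigma_{\ell_j}\mapsto x_j$, $\tau_{\ell_j}\mapsto0$ defines a local cocycle at $\ell_j$. We take the zero cocycle at all other marked places, and at all marked places if the letter of $j$ is $0$.

Apply Lemma 3.3 with a quotient $\Delta$ through which $\rho$, $\mathbf F$ and $\chi_1,\dots,\chi_{j-1}$ factor. We obtain $q_j$ and a cocycle with values in $W$. Its first component is $\chi_j$, and we call its second component $c$. Multiplying $\tau_{q_j}$ by a power of $\sigma_{q_j}$, we arrange that $\chi_j(\tau_{q_j})=0$. The cocycle identity reads
$$c(\gamma\gamma')=c(\gamma)+\gamma c(\gamma')-\chi_j(\gamma')\mathbf F(\gamma),$$
and this says precisely that
$$\mathbf F_j:=\mathbf F+\epsilon_j(c+\chi_j\mathbf F)$$
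is a cocycle with values in $\bar V_j$. The requirements at the old places follow from our choice of local cocycles. Those at $q_j$ hold because $c(\sigma_{q_j})=\mathbf u_j$ and because $\tau_{q_j}$ has the same image in $\Delta$ as $w$. This completes the induction.

Property (i) now holds for every subset $T$ of $\{q_1,\dots,q_n\}$. So does (ii). Indeed, consider the $\mathbf u_j$-component of $\mathbf F_n$ modulo the $\epsilon_i$ with $i\neq j$. This cocycle has value $\epsilon_j$ at $\sigma_{q_j}$ and vanishes on all other generators. For $\sigma_\ell$ this follows from (3.5), since $d_j\ge1$ or $\rho(\gamma_j)=1$. The cocycle also vanishes on $y_r$ for $r\in S$, which gives (ii).

*Step 4: lifting.* Let
$$R:=A[t_1,\dots,t_n]/(t_i^2-\pi t_i),\qquad V:=(R\otimes_AB)\oplus\bigoplus_{i\leq n}R\mathbf u_i.$$
The ring $R$ is local, and it is free over $A$ on the monomials $t^J:=\prod_{i\in J}t_i$. Modulo $\pi$ we recover $\bar R_n$ and $\bar V_n$, with $t_i$ mapping to $\epsilon_i$. Let the free group act on $V$, with $\sigma_{q_i}$ acting as $1+t_i$ and the other generators acting through $\rho$. By Lemma 3.2 there is a unique cocycle $\mathbf f$ on the free group with
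$$\mathbf f(\sigma_v)=f_0(\sigma_v),\qquad\mathbf f(y_r)=f_0(\tau_r),\qquad\mathbf f(\sigma_{q_i})=t_i\mathbf u_i$$
for $v\in S\cup\{p\}$, $r\in S$ and $i\le n$. By uniqueness $\mathbf f\equiv\mathbf F_n\bmod\pi$. By linearity we can write
$$\mathbf f(y_{q_j})=\alpha_j+\sum_i\mu_{ji}t_i\mathbf u_i,\qquad\alpha_j\in R\otimes_AB,\quad\mu_{ji}\in R.$$

Requirement 2 shows that $\alpha_j\in(\pi,t_j)(R\otimes_AB)$ and that $\mu_{ji}t_i\in(\pi,t_j)$. For $i\ne j$ the latter gives $\mu_{ji}\in(\pi,t_i,t_j)$, and hence $\mu_{ji}t_i\in(\pi,t_j)t_i$. Moreover $\mu_{jj}$ lies in the maximal ideal of $R$, because $\chi_j$ kills $\tau_{q_j}$ and all $\tau_r$. Consequently
$$\mathbf f(y_{q_j})\equiv\pi\Big(\alpha_j'+\sum_i\mu_{ji}'\mathbf u_i\Big)\bmod(t_j-\pi)V,$$
with $\alpha'_j\in R\otimes_AB$ and all $\mu'_{ji}$ in the maximal ideal. The system $u_j=\alpha'_j+\sum_i\mu'_{ji}u_i$ thus has a solution with $u_j\in R\otimes_AB$. Substituting $u_j$ for $\mathbf u_j$ gives a cocycle $\mathbf f'$ with values in $R\otimes_AB$ such that
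$$\mathbf f'(\sigma_{q_j})=t_ju_j,\qquad\mathbf f'(y_{q_j})\equiv\pi u_j\bmod(t_j-\pi).\tag{3.6}$$

*Step 5: conclusion.* Setting all $t_i$ equal to $0$ turns $\mathbf f'$ into $f_0$, again by uniqueness. So there are $E_J\in B^L$ with
$$\big(\mathbf f'(\sigma_\ell)-f_0(\sigma_\ell)\big)_{\ell\in L}=\sum_{J\ne\emptyset}t^JE_J.$$
We check that the $E_J$ form a system of expansions. Suppose that $J$ contains exactly one position $j$ with non-zero letter $s$, and that $|J|=d_j+1$. Modulo $\pi$ we can read off $E_J$ from (3.5), and only the term $i=j$ contributes.

On $F_{S\cup L}$, the cocycle $\mathbf F_{j-1}$ agrees with $f_0$ modulo those $\epsilon_i$ for which $i$ has a non-zero letter. So we may replace $\mathbf F_{j-1}(\gamma_j)$ by $f_0(\gamma_j)$. The coefficient of $\epsilon^J$ in $\epsilon_j\theta_j$ is $1$ if $j=\max J$ and $0$ otherwise, so this part contributes $b(s)$ or $0$ respectively. The part involving $u_j$ contributes an element of $\beta_j(1-\rho(\gamma_j))B$. That element is zero if $d_j=0$, and it always lies in $\mathfrak m^{a_j+1}B$. This verifies Definition 2.1.

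Take $P$ from Proposition 2.2 and put $T:=\{q_j:j\in P\}$. Specialize $t_j$ to $\pi$ for $j\in P$ and to $0$ otherwise. Then $\mathbf f'$ becomes a cocycle $f$ for $\rho_T$ that factors through $F_{S\cup L\cup T}$. It satisfies (3.3) by (3.6), and Proposition 2.2 gives equality in (3.4). ∎

### 3.3. Models

Let $G$ be as in Theorem 1.2 and put $\Lambda:=\mathbb Z_p[G]$. For $g\in G$ let $o_g:=1-\nu_g/\operatorname{ord}g$, an idempotent of $\mathbb Q_p[G]$. Both $\Lambda(g-1)$ and $\Lambda/\Lambda\nu_g\cong\Lambda o_g$ are lattices in $\mathbb Q_p[G]o_g$.

**Definition 3.5.** A *model* consists of a finite set $S$, labels $g_r\in G-\{1\}$ for $r\in S$ among which every element of $G-\{1\}$ occurs, and a matrix $Y$ over $\Lambda$ with rows indexed by $S$ and columns indexed by $S\cup\{p\}$. We put $g_p:=1$ and require every row $Y_r$ to be killed by the map $\delta:\Lambda^{S\cup\{p\}}\to I_G$, $e_v\mapsto g_v-1$.

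To a model we attach the module
$$X(Y):=\Lambda^{S\cup\{p\}}\big/\big\langle\nu_{g_r}e_r,\ (g_r-1)Y_r:r\in S\big\rangle.$$
The map $\delta$ and the augmentation of the $e_p$-coordinate define a surjection $X(Y)\to I_G\oplus\mathbb Z_p$. We denote its kernel by $X_0(Y)$. Let $\mathfrak a(Y)\subseteq\Lambda$ be the annihilator of $e_p\in X(Y)$. It is the kernel of the map $I_G\to X_0(Y)$, $\lambda\mapsto\lambda e_p$.

The second half of the next proof follows the same pattern as [KO, Proposition 3.1].

**Proposition 3.6.** *Suppose that $M$ satisfies condition (b) of Theorem 1.2. Then there is a model such that $X_0(Y)$ is finite, $\mathfrak a(Y)\cong M$, and all entries of $Y$ lie in $I_G$.*

*Proof.* Let $x\in M$ represent a non-zero element of $(M/p)^G$. Since $M^G=0$, the cocycle $\gamma\mapsto(\gamma-1)x/p$ has non-zero class. By (b) it remains non-zero on some $\langle g\rangle$, which means that $x\notin pM+M^{\langle g\rangle}$. Choose a linear form $\lambda:M\to\mathbb Z_p$ that kills $M^{\langle g\rangle}$ and sends $x$ to a unit. The map
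$$x'\mapsto\sum_{\gamma\in G}\lambda(\gamma^{-1}x')\gamma$$
is $\Lambda$-linear and is non-zero on $x$ modulo $p$. Its values are killed by right multiplication with $\nu_g$, so they lie in $\Lambda(g-1)$.

Take the sum of finitely many such maps, and add further labels so that all of $G-\{1\}$ occurs. We get a map
$$\iota:M\to\mathcal D:=\bigoplus_{r\in S}\Lambda(g_r-1)$$
whose reduction modulo $p$ is injective on $(M/p)^G$, and hence on $M/p$. So $\iota$ is injective with torsion-free cokernel.

We have $\mathcal D\otimes\mathbb Q_p=\bigoplus_r\mathbb Q_p[G]o_{g_r}e_r$, and $\delta$ maps this onto $I_G\otimes\mathbb Q_p\cong M\otimes\mathbb Q_p$. By semisimplicity there is an endomorphism $\varphi$ of $\mathcal D\otimes\mathbb Q_p$ with kernel $\iota(M)\otimes\mathbb Q_p$ and $\delta\varphi=0$. There is also a map $\psi:\mathcal D\otimes\mathbb Q_p\to\mathbb Q_p[G]e_p$ that is injective on $\iota(M)$.

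Extend $\varphi+\psi$ to $\mathbb Q_p[G]^S$ by zero on the elements $\nu_{g_r}e_r$, and multiply by a power of $p$ to make it integral. The resulting map is right multiplication by a matrix $Y$, which is a model. The map kills the $G$-invariants, so the entries of $Y$ lie in $I_G$.

Now $X(Y)$ is the cokernel of the injective map $\mathcal D\to\bigoplus_r\Lambda o_{g_r}e_r\oplus\Lambda e_p$, $\xi\mapsto\xi Y$. Hence it has rank $|G|$ and $X_0(Y)$ is finite. Finally, $\mathfrak a(Y)e_p$ is the image of $\mathcal D\cap\ker\varphi=\iota(M)$, so $\mathfrak a(Y)\cong M$. ∎

We will have to enlarge our models without changing $\mathfrak a(Y)$. The following lemma makes this possible.

**Lemma 3.7.** *There is a constant $c=c(G)$ with the following property. Let $N$ be a normal subgroup of $G$, and let $(g_q)_{q\in T}$ be finitely many elements of $G$ with the same central image in $G/N$. Let $\Psi$ be an invertible $T\times T$ matrix over $\Lambda$. Then there is a matrix $\Theta$ over $\Lambda$, vanishing in $\mathbb Z_p[G/N]$, such that*
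$$\bigoplus_q\Lambda(g_q-1)\to\bigoplus_q\Lambda/\Lambda\nu_{g_q},\qquad\xi\mapsto\xi(\Psi+\Theta)$$
*is injective with cokernel killed by $p^c$.*

*Proof.* Fix a maximal order $\mathfrak M\supseteq\Lambda$, so that $|G|\mathfrak M\subseteq\Lambda$ by [Re, Theorem 41.1]. The source, the target and $\mathcal N:=\bigoplus_q\mathfrak Mo_{g_q}$ are lattices in the same space. Each contains the others after multiplication by a power of $p$ depending only on $G$. The map induced by $\Psi$ is right multiplication $\psi$ by the matrix $(o_{g_q}\Psi_{qq'}o_{g_{q'}})$. We have $|G|\psi\in\operatorname{End}_{\mathfrak M}(\mathcal N)$, and every element of $|G|^2\operatorname{End}_{\mathfrak M}(\mathcal N)$ is induced by a matrix over $\Lambda$.

Let $\eta\in\mathfrak M$ be the central idempotent belonging to $\mathbb Q_p[G/N]$. The elements $\eta o_{g_q}$ are equal and central, so $\psi$ is an automorphism of $\eta\mathcal N$.

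The endomorphism ring of $\mathcal N':=(1-\eta)\mathcal N$ is a product of matrix rings over possibly non-commutative discrete valuation rings [Re, Section 17]. Bring $|G|\psi$ into diagonal form there by row and column operations, and replace each diagonal entry divisible by $|G|^3$ with $|G|^3$. This gives $\vartheta\in|G|^2\operatorname{End}_{\mathfrak M}(\mathcal N')$ with $(\psi+\vartheta)\mathcal N'\supseteq|G|^2\mathcal N'$. Extend $\vartheta$ by zero on $\eta\mathcal N$, and let $\Theta$ be its matrix. ∎

From now on write $|G|=p^n$. Fix normal subgroups $G=N_0\supset\dots\supset N_n=1$ of $G$ with successive quotients of order $p$, and put $G_i:=G/N_i$. We say that a model is *realized at level $(i,k)$* if $S$ is a marked set of admissible primes, the assignment $\sigma_v\mapsto g_v$ defines a homomorphism $\Gamma_S\to G_i$ that kills every $\tau_r$, and
$$\partial y_r/\partial\sigma_v=Y_{rv}\quad\text{in }(\mathbb Z/p^k)[G_i]$$
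for all $r$ and $v$.

**Proposition 3.8.** *Let $Y$ be a model realized at level $(i,k)$, where $i<n$ and $2\le k\le m-n$. Suppose that $p^aX_0(Y)=0$. Then there is a model $\widehat Y$ on a set containing $S$, realized at level $(i+1,k-1)$, such that $\mathfrak a(\widehat Y)=\mathfrak a(Y)$ and $p^{a+c}X_0(\widehat Y)=0$.*

*Proof.* Put $G':=G_{i+1}$, let $z$ generate $N_i/N_{i+1}$, and take $A$ and $\pi$ as in Subsection 3.2.

*Step 1: a first $G'$-extension.* Define $\rho:F_S\to G'$ by the labels. Then $\rho(y_r)\in\langle z\rangle$. Since $\delta(Y_r)=0$, we have
$$\rho(y_r)-1=\sum_v\big(\partial y_r/\partial\sigma_v-Y_{rv}\big)(g_v-1)\in\pi I_{G'}+pI_{G'}.$$
The sequence $0\to\langle z\rangle\to I_{G'}/\pi I_{G'}\to I_{G_i}\to0$ stays exact modulo $p$, because $I_{G_i}$ is torsion-free. Hence $\rho(y_r)=1$, and $\rho$ factors through $\Gamma_S$ by Theorem 3.1. Some label $g_{r_0}$ maps to $z$.

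Apply Lemma 3.3 repeatedly with $\Delta=G'$, $w=1$, $W=\mathbb Z/p$ and unramified local characters. This gives a set $L$ such that $\rho(\tau_\ell)=1$ for $\ell\in L$ and $(\chi_\ell(\tau_r))$ is the identity matrix modulo $p$. We are now in the setting of Subsection 3.2.

*Step 2: twisting.* Put $B:=A^{S\cup\{p\}}/\langle(g_r-1)Y_r:r\in S\rangle$. Let $f_0:F_{S\cup L}\to B$ be the unique cocycle with $f_0(\sigma_v)=e_v$ for $v\in S\cup\{p\}$ and $f_0(y_r)=Y_r$ for $r\in S$. By (3.1) it factors through $\Gamma_{S\cup L}$.

Since $Y$ is realized at level $(i,k)$, equation (3.1) also gives a cocycle $\Gamma_S\to B/\pi B$ with $\sigma_v\mapsto e_v$ and $\tau_r\mapsto Y_r$. By uniqueness $f_0(\sigma_\ell)=\pi x_\ell$ for some $x_\ell\in B$. Uniqueness shows in the same way that $\delta\circ f_0=\rho-1$, so $\pi\delta(x_\ell)=0$.

Let $I$ be the augmentation ideal of $A$. We have
$$\delta(x_\ell)\in I\cap\nu_zA\subseteq\nu_zI+p^{k-1}I,$$
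where we use that $p^{k-1}\nu_z=p^{k-1}(\nu_z-p)$. Thus $x_\ell\in\ker\delta+\nu_zB+p^{k-1}B$. By (3.2) for $F_S\to G'$, every element of $\ker\delta\subseteq B$ has the form $f_0(\gamma)$ with $\gamma\in F_S$ and $\rho(\gamma)=1$. We can therefore choose such elements $\gamma_\ell$ with
$$f_0(\sigma_\ell)+\pi f_0(\gamma_\ell)\in p^{k-1}B.$$
Theorem 3.4 now gives $T$ and $f$. Modulo $p^{k-1}$ the cocycle $f$ vanishes on every $\sigma_\ell$, so it factors through $F_{S\cup T}$. We discard $L$.

*Step 3: labels for $T$.* We want lifts $g_q\in G$ of $z$, for $q\in T$, such that $y_q(g)=g_q$, where $y_q(g)$ is the value of $y_q$ at the labels. Arbitrary lifts work modulo $N_{i+1}$, by part (i) of Theorem 3.4.

Suppose that the equations hold modulo $N_j$ with $j>i$, and replace each $g_q$ by $y_q(g)$. Modulo $N_{j+1}$ this multiplies the $g_q$ by central elements of order dividing $p$. The exponent sums of the $\sigma_{q'}$, $q'\in T$, in $y_q$ are divisible by $p$. So the $y_q(g)$ do not change modulo $N_{j+1}$, and the equations now hold modulo $N_{j+1}$. By induction the desired labels exist.

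We replace $\tau_q$ by $\tau_q\sigma_q^{-1}$ and $y_q$ by $y_q\sigma_q^{-1}$. Then $y_q(g)=1$ and $f(y_q)=0$. The homomorphism $\rho_T$ is given by the labels and kills every $\tau_v$.

*Step 4: the new matrix.* Let $\Phi$ be the matrix over $\Lambda$ of Fox derivatives of the words $y_v$, $v\in S\cup T$, evaluated at the labels. We write it in blocks, counting the column $p$ with $S$. The block $\Phi_{TT}$ is invertible, and the rows $\Phi_T=(\Phi_{TS},\Phi_{TT})$ are killed by $\delta$. Let $D_S$ and $D_T$ be the diagonal matrices with entries $g_r-1$ and $g_q-1$.

Eliminate the $f(\sigma_q)$ from the equations $f(y_r)=Y_r$ and $f(y_q)=0$, and use part (ii) of Theorem 3.4. We find matrices $C_1$ and $C_2$ over $\Lambda$ such that
$$\Phi_{SS}-\Phi_{ST}\Phi_{TT}^{-1}\Phi_{TS}=(1+C_1D_S)Y,\qquad\Phi_{ST}\Phi_{TT}^{-1}=C_2D_T\tag{3.7}$$
in $(\mathbb Z/p^{k-1})[G']$.

Take $\Theta$ from Lemma 3.7 for $\Psi=\Phi_{TT}$ and $N=N_{i+1}$. For $q\in T$ choose $r(q)\in S$ with $g_{r(q)}=g_q$. Define the rows of $\widehat Y$ by
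$$\widehat Y_q:=\Phi_q+\sum_{q'\in T}\Theta_{qq'}(e_{q'}-e_{r(q')}),\qquad\widehat Y_S:=(1+C_1D_S)Y+C_2D_T\widehat Y_T,$$
where $Y$ is extended by zero columns. All rows are killed by $\delta$, so $\widehat Y$ is a model. By (3.7) we have $\widehat Y=\Phi$ in $(\mathbb Z/p^{k-1})[G']$, so $\widehat Y$ is realized at level $(i+1,k-1)$.

The matrix $1+D_SC_1$ is invertible. Hence the rows of $D_S\widehat Y_S$ and $D_T\widehat Y_T$ span the same module as the rows of $D_SY$ and $D_T\widehat Y_T$. In other words, $X(\widehat Y)$ is the quotient of $X(Y)\oplus\bigoplus_q\Lambda/\Lambda\nu_{g_q}$ by the elements $\xi\widehat Y_T$ with $\xi\in\bigoplus_q\Lambda(g_q-1)$. By Lemma 3.7, the map $X(Y)\to X(\widehat Y)$ is injective and its cokernel is killed by $p^c$. Both assertions follow. ∎

### 3.4. Proof of Theorem 1.2

Clearly (c) implies (a).

*Proof that (a) implies (b).* For every subgroup of $G$, the first cohomology of $U_K$ equals that of $\mathcal O_K^*$. By Hilbert's Theorem 90, a class in $H^1(G,\mathcal O_K^*)$ is represented by $\gamma\mapsto\gamma(\alpha)/\alpha$, where $\alpha\in K^*$ generates a $G$-invariant ideal. Suppose that the class vanishes on all cyclic subgroups.

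Since $K$ is tame, the inertia group $H$ of a prime $\mathfrak q$ of $K$ is cyclic. So $\alpha\in\mathcal O_K^*\cdot(K^H)^*$, and $v_{\mathfrak q}(\alpha)$ is divisible by the ramification index. As this holds for all $\mathfrak q$, the ideal $(\alpha)$ comes from $\mathbb Q$. Hence $\alpha\in\mathbb Q^*\mathcal O_K^*$ and the class is zero. ∎

*Proof that (b) implies (c).* Take the model of Proposition 3.6, and take $a$ such that $p^a$ kills its module $X_0$. Put $k:=a+nc+n+1$ and $m:=k+n$.

Apply Lemma 3.3 repeatedly with $W=\mathbb Z/p^k$, $w=1$ and zero local cocycles, taking for $\Delta$ a quotient through which the previous characters factor. After adjusting each $\tau_r$ by a power of $\sigma_r$, we have identified $S$ with a set of arbitrarily large admissible primes such that $\chi_{r'}(\tau_r)\equiv0\bmod p^k$ for all $r,r'\in S$. The exponent sum of $\sigma_p$ in $y_r$ is also divisible by $p^k$, since $r\equiv1\bmod p^{k+1}$. So our model is realized at level $(0,k)$.

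Apply Proposition 3.8 $n$ times. We obtain a model, again called $(S,(g_r),Y)$, that is realized at level $(n,k')$ with $k'=a+nc+1$, and that satisfies
$$\mathfrak a(Y)\cong M,\qquad p^{k'-1}X_0(Y)=0.$$
Let $K$ be the $G$-extension defined by the labels. It is ramified exactly at $S$, so it is tame. Since the initial primes were arbitrarily large, we obtain infinitely many fields in this way.

The Fox matrix $\Phi$ of the words $y_r$ is itself a model, and $\Phi\equiv Y\bmod p^{k'}$. As $I_G\oplus\mathbb Z_p$ is torsion-free, we get an isomorphism
$$X_0(\Phi)/p^{k'}\cong X_0(Y)/p^{k'}=X_0(Y)$$
that is compatible with the maps from $I_G$. The right side is killed by $p^{k'-1}$. By Nakayama's lemma so is $X_0(\Phi)$. Therefore $X_0(\Phi)\cong X_0(Y)$ and $\mathfrak a(\Phi)=\mathfrak a(Y)$.

The quotient of $\Gamma_S$ by the relations $\sigma_r^{\operatorname{ord}g_r}=1$ is the Galois group over $\mathbb Q$ of the maximal pro-$p$ extension of $K$ unramified outside $p$. Let $\mathfrak X$ be the abelianized Galois group of this extension over $K$. By (3.1) and (3.2),
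$$\mathfrak X=\ker\big(\delta:X(\Phi)\to I_G\big).$$
This module has $\mathbb Z_p$-rank one, which is Leopoldt's conjecture for the totally real field $K$. Class field theory now gives an exact sequence
$$0\to U_K\to\prod_{\mathfrak p\mid p}U^1_{\mathfrak p}\to\mathfrak X,$$
where $U^1_{\mathfrak p}$ denotes the principal local units.

The maximal pro-$p$ quotient of $G_{\mathbb Q_p}$ is generated by $\sigma_p$ and a Frobenius element, so its inertia subgroup is the normal closure of $\sigma_p$. Since $K$ is unramified at $p$, the local unit corresponding to $\sigma_p$ therefore generates $\prod_{\mathfrak p}U^1_{\mathfrak p}$ over $\Lambda$. It is a free generator, because this product has rank $|G|$. Its image in $\mathfrak X$ is $e_p$. We conclude that $U_K\cong\mathfrak a(\Phi)\cong M$. ∎

## 4. Proof of Corollary 1.3 and Corollary 1.4

Take $M:=\mathbb Z_p[G]/(\sum_gg)$. For every subgroup $H$ of $G$, the sequence $0\to\mathbb Z_p\to\mathbb Z_p[G]\to M\to0$ gives
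$$H^1(H,M)\cong H^2(H,\mathbb Z_p)\cong\operatorname{Hom}(H,\mathbb Q_p/\mathbb Z_p),$$
compatibly with restriction. A character that vanishes on every cyclic subgroup is zero, so $M$ satisfies condition (b). Theorem 1.2 gives infinitely many totally real $G$-extensions $K/\mathbb Q$ with $U_K\cong M$ that satisfy Leopoldt's conjecture at $p$.

For a prime $\ell\ne p$ the ring $\mathbb Z_\ell[G]$ is a maximal order, so a lattice over it is determined by its character [Re, Theorem 18.10]. The isomorphism in Corollary 1.3 therefore holds at $\ell$ as well. This proves both corollaries. ∎
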